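\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ourtheorem}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\alg}{\mathcal A_P}
\newcommand{\HD}{\mathcal H}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\cfa}{\widehat{\mathit{CFA}}}
\newcommand{\cfd}{\widehat{\mathit{CFD}}}
\newcommand{\cft}{\widetilde{\mathrm{CF}}}
\newcommand{\hft}{\widetilde{\mathrm{HF}}}
\newcommand{\Fmn}{\mathcal F_{m,n}}

\begin{document}

\title{Integral bordered Floer homology for torus boundary via the Pin group}
\author{Claude}
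\date{Autonomous unpublished manuscript}

\begin{abstract}
Knowles and Petkova lifted bordered Floer homology to $\Z$ for nice diagrams with torus boundary, and showed that pairing recovers the integral combinatorial Heegaard Floer homology. We give a short proof of these results. Formal bigons and rectangles correspond to roots of type $B_n$, and their signs can be read off from products in a Clifford algebra.
\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of Ozsv\'ath and Szab\'o \cite{OS} is defined by counting holomorphic disks. Sarkar and Wang \cite{SW} showed that on a \emph{nice} Heegaard diagram the mod~$2$ count for the hat version is a count of empty bigons and rectangles. Ozsv\'ath, Stipsicz, and Szab\'o \cite{OSS} gave these polygons signs, by means of a function called a \emph{sign assignment}. The result is a complex $\cft(\HD;\Z)$ with homology $\hft(\HD;\Z)$.

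Bordered Floer homology, due to Lipshitz, Ozsv\'ath, and Thurston \cite{LOT}, computes the mod~$2$ theory by cutting the diagram in two. Knowles and Petkova \cite{KP} introduced signs into this picture when the pieces have torus boundary. They defined \emph{bordered sign assignments} of type $A$ and of type $D$, used them to build structures over a $\Z/2$-graded torus algebra $\alg$, and proved a pairing theorem. Here $P$ records orientations of the two $\alpha$-arcs, and is fixed throughout.

In this paper we give a simpler proof of their main results, \cite[Theorems 1 and 3]{KP}.

\begin{ourtheorem}\label{thm:ind}
Bordered sign assignments of both types exist in every power. Those of type $A$ form four gauge equivalence classes, and those of type $D$ form eight. Given a nice bordered Heegaard diagram $\HD$ with torus boundary, they define a right type $A$ structure $\cfa(\HD;\Z)$ and a left type $D$ structure $\cfd(\HD;\Z)$ over $\alg$. Up to isomorphism, each structure depends on the sign assignment only through its class. Reordering or reorienting the circles of $\HD$ changes each structure only by an isomorphism and the induced grading shift.
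\end{ourtheorem}

\begin{ourtheorem}\label{thm:pair}
Each class of type $A$ is compatible with exactly one class of type $D$. Let $\HD_1$ and $\HD_2$ be nice bordered diagrams with torus boundary and $\partial\HD_1=-\partial\HD_2$. For any compatible sign assignments there is an isomorphism of chain complexes
\[\cfa(\HD_1;\Z)\boxtimes\cfd(\HD_2;\Z)\cong\cft(\HD_1\cup\HD_2;\Z).\]
In particular, the homology of the left side is $\hft(\HD_1\cup\HD_2;\Z)$.
\end{ourtheorem}

These statements correct two details in \cite{KP}. First, \cite[Proposition 6.3]{KP} counts four classes of type $D$. There are eight, of which four are compatible with a class of type $A$. Second, a change of ordering or orientation can shift the grading, and the shift of a type $A$ structure negates its differential; this sign is absent from \cite[Theorem 5.9]{KP}. Section~\ref{sec:ex} shows that both corrections are necessary.

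The proof rests on a dictionary. A formal generator is a signed permutation, and a formal flow is multiplication by the reflection in a root of type $B_n$. The axioms of a sign assignment then become identities among unit vectors in a Clifford algebra. This yields one formula for all the signs, in place of the case analysis in \cite[Sections 5 and 6]{KP}. It also reduces the extension argument of \cite[Section 7]{KP}, which passes through several families of rectangles in a grid, to a single product computation.

The idea of obtaining signs from a spin double cover is due to Gallais \cite{Gal}, who used the spin extension of the symmetric group for grid diagrams. Lemma~\ref{lem:relabel} adapts his treatment of cyclic permutations. Our uniqueness argument is a type $B$ version of the Cayley graph argument in \cite[Section 4]{MOST}. Clifford double covers of reflection groups are classical \cite{Mor}, and Spin structures also underlie the orientations of Abouzaid and Manolescu \cite{AM} in the holomorphic theory.

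We take definitions from \cite{KP}, but none of its results. The only Floer-theoretic result we quote is that the closed complex is a complex (Theorem~\ref{thm:d2}). In particular, we reprove the existence and uniqueness of closed sign assignments.

\subsection*{Organization} Section~\ref{sec:bg} recalls the definitions and collects the facts about nice diagrams that involve no signs. Section~\ref{sec:closed} sets up the dictionary for closed flows, and Section~\ref{sec:bord} extends it to bordered flows. Theorem~\ref{thm:ind} is proved in Sections~\ref{sec:A} and~\ref{sec:D}, and Theorem~\ref{thm:pair} in Section~\ref{sec:pair}. Section~\ref{sec:ex} discusses an example.

\section{Background}\label{sec:bg}

\subsection{The torus algebra}

Let $Z$ be an oriented circle with a basepoint $z$, followed by points $a_1,\dots,a_4$. The first matched pair is $\{a_1,a_3\}$ and the second is $\{a_2,a_4\}$. Fix $P=(P_1,P_2)\in\{\pm1\}^2$ and give the four points the signs
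\[(\eta_1,\eta_2,\eta_3,\eta_4)=(P_1,P_2,-P_1,-P_2).\]
A \emph{chord} is an interval of $Z\setminus z$ from $a_i$ to $a_j$, where $i<j$. The chords are the three short ones $\rho_i=[a_i,a_{i+1}]$ and their concatenations $\rho_{12},\rho_{23},\rho_{123}$. We call $\rho_1,\rho_2,\rho_3,\rho_{123}$ \emph{switching}, since their ends lie in different pairs.

The algebra $\alg$ has a $\Z$-basis consisting of the chords and two orthogonal idempotents $\iota_1,\iota_2$. We have $\rho=\iota_k\rho\iota_l$ if $\rho$ runs from pair $k$ to pair $l$. The product of two chords is their concatenation if that exists, and zero otherwise. The differential is zero, and the chord from $a_i$ to $a_j$ is graded by $(-1)^{|\rho|}=\eta_i\eta_j$. Thus $|\rho_1|=|\rho_3|=|\rho_2|+1$.

\subsection{Type $A$ and type $D$ structures over $\Z$}

Our type $A$ structures have no higher products. Such a structure is a $\Z/2$-graded right $\alg$-module $M$, with action $m_2$, and an odd differential $m_1$ that commutes with the action. A type $D$ structure is a $\Z/2$-graded module $N$ over the idempotents, with an odd map $\delta^1\colon N\to\alg\otimes N$. Writing $\delta^1(y)=\sum_j b_j\otimes y_j$, we require
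\begin{equation}\label{eq:D}
\sum_j(-1)^{|b_j|}\,b_j\,\delta^1(y_j)=0 .
\end{equation}
The complex $M\boxtimes N$ is the tensor product over the idempotents, with
\begin{equation}\label{eq:box}
\partial^{\boxtimes}(x\otimes y)=m_1(x)\otimes y+(-1)^{|x|}\sum_j m_2(x,b_j)\otimes y_j .
\end{equation}
The \emph{shift} $M[1]$ has the opposite grading and the maps $(-m_1,m_2)$. The shift $N[1]$ has the opposite grading and the same $\delta^1$.

\subsection{Nice bordered Heegaard diagrams}

A bordered diagram $\HD$ with torus boundary has a surface $\Sigma$ of genus $n$ with boundary $Z$. It carries $n$ $\beta$-circles, $n-1$ $\alpha$-circles, and two $\alpha$-arcs, the $k$th of which joins the $k$th matched pair. It is \emph{nice} if each region not containing $z$ is a bigon or a rectangle. A generator $\x$ has one point on each circle and one point on an arc, whose index is $o(\x)$.

We draw $Z$ pointing upward. We call $\HD$ a \emph{right} diagram if $\partial\Sigma=Z$, so that $Z$ is its right-hand edge, and a \emph{left} diagram if $\partial\Sigma=-Z$. The arcs are oriented to point rightward at $a_i$ exactly when $\eta_i=1$.

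A \emph{flow} from $\x$ to $\y$ is an embedded bigon or rectangle with convex corners that avoids $z$. Its $\alpha$-edges run counterclockwise from points of $\x$ to points of $\y$. The remaining points of $\x$ and $\y$ agree and lie outside it. We also allow one $\beta$-edge of a rectangle to be replaced by a chord $\rho$ in $\partial\Sigma$; such a flow is a \emph{half-strip of type $\rho$}. All other flows are \emph{internal}.

The next two lemmas belong to the mod~$2$ theory (compare \cite[Chapter 8]{LOT}); we include proofs for completeness. Since the ends of the two arcs alternate, the complement of the arcs is connected. Therefore:
\begin{itemize}
\item[$(*)$] A nonempty union of regions bounded only by parts of $\partial\Sigma$ and of the arcs contains $z$.
\end{itemize}

\begin{lem}\label{lem:ladder}
Let $\HD$ be a nice right diagram, and fix a starting and an ending generator.
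\begin{enumerate}
\item[(a)] Half-strips of type $\rho_i\cdots\rho_j$ correspond bijectively to sequences of half-strips of types $\rho_i,\dots,\rho_j$.
\item[(b)] A half-strip of type $\rho_{i+1}$ cannot be followed by one of type $\rho_i$.
\item[(c)] Pairs (internal flow, half-strip of type $\rho$) correspond bijectively to pairs (half-strip of type $\rho$, internal flow). The two internal domains are equal if they have no edge on an arc. Otherwise they differ by sliding that edge across a half-strip of type $\rho$.
\end{enumerate}
For a left diagram, \textup{(c)} is unchanged, and \textup{(b)} says that type $\rho_i$ cannot be followed by type $\rho_{i+1}$.
\end{lem}

\begin{proof}
Enter $\Sigma$ through $\rho_i$, and leave each rectangle through the side opposite to the one by which you entered. Each region met has sides on both arcs, so it is not a bigon. By $(*)$, we reach the region of $z$ without returning to $\partial\Sigma$. The rectangles traversed form a \emph{ladder} $L_i$, possibly empty. Its \emph{rungs} are the $\beta$-edges crossed, and its bottom and top \emph{rails} run along the arcs from $a_i$ and $a_{i+1}$.

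A ladder is a maximal chain of rectangles with one end on $\partial\Sigma$, so distinct ladders share no rung. The bottom rail of $L_i$ and the top rail of $L_{i+1}$ start at opposite ends of one arc, and the two ladders lie on the same side of that arc. If these rails met, the ladders would share a rung. So they are disjoint.

A half-strip whose chord starts at $a_i$ contains an initial part of $L_i$ along its bottom edge. Removing this part and repeating shows that the half-strip is a stack of initial parts of consecutive ladders, with their last rungs joined end to end. Conversely, such a stack is embedded, by the disjointness of the rails. It meets no $\alpha$-circle, so it contains no further point of a generator. This proves (a) and (b).

By (a), it suffices to prove (c) for $\rho=\rho_i$. The half-strip then moves one point along a rung. If the internal flow $\phi$ has no edge on an arc, this rung is disjoint from $\partial\phi$. So both ends of the rung lie outside $\phi$ if one does, and the order of the two flows can be exchanged.

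Now let $\phi$ have an edge $E$ on an arc. Either $E$ ends on the bottom rail or it starts on the top rail, according to the order of the two flows. In both cases all of $E$ lies in that rail. Indeed, if $\phi$ is on the ladder's side of $E$, the ladder cannot stop along $E$, because $\phi$ avoids $z$. If $\phi$ is on the other side, the orientation convention makes $E$ extend from the given endpoint toward $\partial\Sigma$.

Let $K$ be the part of the ladder along $E$. Slide $E$ to the opposite rail, by removing $K$ from $\phi$ in the first case and adding it in the second. In the second case $K\cap\phi=E$. The rectangles and rungs of $K$ leave $E$ on the outer side, so they do not lie in $\phi$; and the opposite rail, which carries no edge of $\phi$, could meet $\phi$ only if a rung lay in $\phi$. Since $K$ meets no $\alpha$-circle, the result is a flow in both cases. Sliding is its own inverse and exchanges the two orders, which proves (c).

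Rotating a left diagram by a half turn gives a right diagram, with $\rho_1$ and $\rho_3$ interchanged.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\HD_1$ and $\HD_2$ be nice right and left diagrams. Then $\HD_1\cup\HD_2$ is nice. Its flows are the internal flows on either side, and the unions of two half-strips of the same switching type.
\end{lem}

\begin{proof}
By $(*)$, a region that meets $Z$ and avoids $z$ is a rectangle with just one side on $Z$. So the union is nice. If $Z$ cuts a flow, then by $(*)$ each piece contains a $\beta$-edge. The flow is therefore a rectangle, cut into two half-strips. Its $\alpha$-edges lie on different circles, so the chord is switching. Conversely, two such half-strips form a flow.
\end{proof}

\subsection{Sign assignments for closed nice diagrams}

We recall the definitions of \cite[Section 2]{OSS}. A \emph{formal generator} of power $n$ is a pair $(\sigma,\epsilon)\in S_n\times\{\pm1\}^n$, recording that $\alpha_i$ crosses $\beta_{\sigma(i)}$ with sign $\epsilon_i$. A \emph{formal flow} is a bigon or rectangle in the plane with labeled, oriented edges, together with crossings of the unused $\alpha$- and $\beta$-labels. Once the curves of a diagram are ordered and oriented, its generators and flows determine formal ones.

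Two formal flows form an \emph{$\alpha$-degeneration} if they glue along their $\beta$-edges to a disk or annulus bounded by oriented $\alpha$-circles. A \emph{$\beta$-degeneration} is defined in the same way with the roles exchanged. Two composable pairs of flows form a \emph{square} in either of two situations. They may consist of two domains on different curves, taken in the two possible orders. Or they may arise from a polygon with one reflex corner, cut at that corner once along $\alpha$ and once along $\beta$.

A \emph{sign assignment} is a function $S$ from formal flows to $\{\pm1\}$ whose product is
\begin{itemize}
\item[(S-1)] $+1$ over the two flows of each $\alpha$-degeneration;
\item[(S-2)] $-1$ over the two flows of each $\beta$-degeneration;
\item[(S-3)] $-1$ over the four flows of each square.
\end{itemize}
(In \cite{OSS}, (S-3) is imposed for some shapes of polygon and deduced for the others. We impose it for all.) A \emph{gauge transformation} multiplies the sign of each flow from $x$ to $y$ by $\gamma(x)\gamma(y)$, for some $\{\pm1\}$-valued function $\gamma$ on formal generators.

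\begin{thm}[{\cite[Theorem 1.2]{OSS}}]\label{thm:d2}
For any nice closed diagram $\HD$ and any sign assignment, the signed count of flows is a differential. The homology $\hft(\HD;\Z)$ of the resulting complex $\cft(\HD;\Z)$ is independent of the sign assignment, and of the ordering and orientations of the curves.
\end{thm}

\section{Closed sign assignments}\label{sec:closed}

\subsection{Flows as roots}

Let $W_n$ be the group of signed permutations of the standard basis $e_1,\dots,e_n$ of $\R^n$, and define the parity of $x\in W_n$ by $(-1)^{|x|}=\det x$. The \emph{roots} are the vectors $\pm e_i$ and $\pm e_i\pm e_j$ with $i\ne j$. The \emph{support} of a root is the set of indices appearing in it. The reflection in a root $v$ is written $s_v$.

We identify the formal generator $(\sigma,\epsilon)$ with the element $x\in W_n$ given by $x(e_i)=\epsilon_ie_{\sigma(i)}$. Traverse the boundary of a formal flow counterclockwise. To an edge labeled $\alpha_i$ or $\beta_i$, assign $e_i$ if it is traversed in its own direction and $-e_i$ otherwise. The \emph{root of the flow} is the sum of the vectors of its $\alpha$-edges.

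\begin{lem}\label{lem:dict}
For each $x\in W_n$ and each root $v$, there is exactly one formal flow $(x,v)$ that starts at $x$ and has root $v$. It ends at $xs_v$. The $\alpha$-degenerations are the composable pairs with roots $(v,v)$, and the $\beta$-degenerations are those with roots $(v,-v)$. If $u$ and $v$ have different supports, then from any starting generator there is a square
\begin{equation}\label{eq:sq}
(u,v)\sim(v,s_vu).
\end{equation}
\end{lem}

\begin{proof}
The boundary of a flow from $x$ to $y$ turns left at each corner. So a bigon with edges $w,b$ has $x(w)=-b$ and $y(w)=b$. A rectangle with consecutive edges $w,b,w',b'$, where $w,w'$ are the $\alpha$-edges, has
\[x(w)=-b',\qquad x(w')=-b,\qquad y(w)=b,\qquad y(w')=b'.\]
In both cases $y=xs_v$, and the $\beta$-edges are determined by $x$ and $v$. The two flows of an $\alpha$-degeneration traverse each $\alpha$-circle in the same direction. Those of a $\beta$-degeneration traverse their common $\alpha$-edges in opposite directions. This gives the roots of the degenerations.

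For disjoint supports, \eqref{eq:sq} just exchanges the order of two flows. To list the remaining squares, take a polygon whose reflex corner belongs to the starting generator. Let $w_1,\dots,w_k$ be its $\alpha$-edges, in order from that corner. The $\alpha$-cut extends $w_1$ backward to some $\beta$-edge, and the $\beta$-cut ends on some $w_j$. In either case, the piece with a convex corner at the reflex point comes first. The cuts that produce two flows give the following pairs of roots.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
k&\alpha\text{-cut}&\beta\text{-cut}\\ \hline
1&(-w_1,\ w_1)&(w_1,\ w_1)\\
2&(w_2-w_1,\ w_1)\ \text{ or }\ (-w_1,\ w_1+w_2)&(w_1,\ w_1+w_2)\ \text{ or }\ (w_1+w_2,\ w_2)\\
3&(w_3-w_1,\ w_1+w_2)&(w_1+w_2,\ w_2+w_3)
\end{array}
\end{equation}
All combinations within a row occur. If the reflex corner belongs to the ending generator, number the edges in the opposite direction and reverse each pair.

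If the supports of $u$ and $v$ differ and overlap, then $\langle u,v\rangle=\pm1$. When the value is $-1$, the pair $(u,v)$ is one of the three $\alpha$-cuts with $k\geq 2$, and $(v,s_vu)$ is the $\beta$-cut listed in the same position. When it is $+1$, apply this to $(s_vu,v)$ and reverse both pairs.
\end{proof}

\subsection{Existence and uniqueness}

In the Clifford algebra of $\R^n$ we have $e_i^2=1$ and $e_ie_j=-e_je_i$ for $i\neq j$. Write $\hat v=v/\|v\|$. For roots $u$ and $v$,
\begin{equation}\label{eq:cl}
\hat v^2=1,\qquad \hat u\,\hat v=-\hat v\,\widehat{s_vu}.
\end{equation}
The elements $\hat v$ generate a subgroup of the Pin group. It maps onto $W_n$ by $\hat v\mapsto s_v$, with kernel $\{\pm1\}$ \cite[Chapter I, \S2]{LM}. Choose a lift $\tilde x$ of each $x\in W_n$, and define the sign of the flow $(x,v)$, ending at $y=xs_v$, by
\begin{equation}\label{eq:S0}
\tilde x\,\hat v=S_0(x,v)\,\tilde y .
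\end{equation}
Changing the lifts changes $S_0$ by a gauge transformation.

\begin{thm}\label{thm:closed}
The function $S_0$ is a sign assignment, and every sign assignment is gauge equivalent to it.
\end{thm}

This recovers \cite[Theorem 1.1]{OSS}.

\begin{proof}
If a pair of flows with roots $(u,v)$ leads from $x$ to $x'$, the product of its two signs is the ratio of $\tilde x\hat u\hat v$ to $\tilde x'$. So (S-1) and (S-2) follow from $\hat v^2=1$, and (S-3) for the squares \eqref{eq:sq} follows from \eqref{eq:cl}. The only other squares come from the first two rows of \eqref{eq:table} and their reversals. In the first row, the two Clifford products are $-1$ and $1$. In the second, both $\alpha$-cuts give $-(1+w_1w_2)/\sqrt2$ and both $\beta$-cuts give its negative. Reversal of products is linear, so the reversed squares work as well.

Now let $S$ be any sign assignment, and put $\omega=SS_0$. Define permutations $R_v$ of $W_n\times\{\pm1\}$, acting on the right, by
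\[(x,\lambda)R_v=(xs_v,\ \lambda\,\omega(x,v)).\]
The product of $\omega$ over any degeneration or square is $1$. By Lemma~\ref{lem:dict}, $R_v^2=1$, $R_{-v}=R_v$, and
\begin{equation}\label{eq:conj}
R_vR_uR_v=R_{s_vu}
\end{equation}
whenever the supports differ or $u=\pm v$. In particular, \eqref{eq:conj} holds whenever $s_vu\neq u$.

The $R_v$ for the simple roots $e_1,\ e_2-e_1,\ \dots,\ e_n-e_{n-1}$ satisfy the Coxeter relations. Indeed, non-adjacent simple roots have disjoint supports, so their permutations commute. Adjacent long roots satisfy $s_vu=s_uv$, which gives the braid relation. Finally, $R_{e_2-e_1}R_{e_1}R_{e_2-e_1}=R_{e_2}$ commutes with $R_{e_1}$, which gives the relation of order four. These relations present $W_n$ \cite[\S1.9]{Hum}, so we obtain an action of $W_n$.

Every root is reached from a simple root by simple reflections \cite[\S1.5]{Hum}, and we may omit the steps that fix it. By \eqref{eq:conj}, then, $s_v$ acts as $R_v$ for every root $v$. Define $\gamma$ by $(\mathrm{id},1)\cdot x=(x,\gamma(x))$. Then $\omega(x,v)=\gamma(x)\gamma(xs_v)$, as required.
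\end{proof}

\section{Bordered sign assignments}\label{sec:bord}

We now state the definitions of \cite[Section 4]{KP} in terms of roots. A \emph{formal bordered generator} is a pair $(x,o)\in W_n\times\{1,2\}$, where $o$ is the occupied arc. That arc is represented by a basis vector $e$, with $e=e_n$ for right generators and $e=e_1$ for left ones. The formal \emph{internal} flows are the closed formal flows, with one copy for each value of $o$.

A formal \emph{bordered flow of type $\rho=[a_i,a_j]$} is a half-strip of that type, with its $\beta$-edge labeled and oriented, together with $n-1$ crossings. A right flow moves from the arc through $a_i$ to the arc through $a_j$, and a left flow moves the other way. The two $\alpha$-edges point in the same direction exactly when $|\rho|=0$. Hence for each $x\in W_n$ there is one bordered flow $(x,\rho)$ of type $\rho$, and it ends at $xs_e^{|\rho|}$. As in \cite[Section 6.1]{KP}, we use only switching types for left flows; the idempotents annihilate the other two types in a type $D$ structure.

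A \emph{bordered square} performs an internal flow and a bordered flow in both orders, as in Lemma~\ref{lem:ladder}(c). Sliding an edge across the half-strip multiplies its vector $\pm e$ by $(-1)^{|\rho|}$. So the bordered squares are
\begin{equation}\label{eq:bsq}
(v,\rho)\sim(\rho,\ s_e^{|\rho|}v),
\end{equation}
for all roots $v$ and all $x$. A \emph{triangle} consists of right flows $\phi_1,\phi_2$ of types $\rho,\rho'$, performed in this order, and the flow $\phi_3$ of type $\rho\rho'\ne0$ with the same starting generator as $\phi_1$.

\begin{defn}
A \emph{bordered sign assignment} is a function $S$ from right flows (type $A$) or left flows (type $D$) to $\{\pm1\}$. For each $o$, its restriction to internal flows is a closed sign assignment. In addition:
\begin{itemize}
\item[(A)] In type $A$, the product over each bordered square is $1$, and $S(\phi_1)S(\phi_2)=S(\phi_3)$ for each triangle.
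\item[(D)] In type $D$, the product over each bordered square of type $\rho$ is $-(-1)^{|\rho|}$.
\end{itemize}
Gauge transformations are defined using functions of $(x,o)$.
\end{defn}

We extend $S_0$ to bordered flows by the analogue of \eqref{eq:S0}:
\[\tilde x\,e^{|\rho|}=S_0(x,\rho)\,\tilde y,\qquad\text{where } y=xs_e^{|\rho|}.\]
By \eqref{eq:cl} and \eqref{eq:bsq},
\begin{equation}\label{eq:S0b}
\begin{gathered}
\text{the product of $S_0$ over a bordered square of type $\rho$ is }(-1)^{|\rho|},\\
S_0(\phi_1)S_0(\phi_2)=S_0(\phi_3)\text{ for each triangle.}
\end{gathered}
\end{equation}
Note also that the two bordered flows of a square start at elements of opposite parity.

The next three lemmas apply to both types.

\begin{lem}\label{lem:const}
Let $S$ and $S'$ be bordered sign assignments of the same type and power. After a gauge transformation, $S/S'$ is $1$ on internal flows and is a constant on the bordered flows of each type. The gauge transformations that fix all internal signs either change nothing, or negate the signs of exactly the switching flows.
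\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:closed} for each value of $o$ to make the internal signs agree. By \eqref{eq:bsq}, the ratio then takes the same value on $(x,\rho)$ and $(xs_v,\rho)$. Reflections generate $W_n$, so the ratio depends only on $\rho$. For the same reason, a gauge transformation that fixes internal signs is a function of $o$ alone.
\end{proof}

\begin{lem}\label{lem:relabel}
If the circles of a diagram are reordered or reoriented, the lifts can be changed so that $S_0$ takes the same value as before on every flow of the diagram. The parities of the generators either all stay the same or all change.
\end{lem}

\begin{proof}
There are $g,h\in W_n$ with $he=e$ such that each formal generator $x$ is replaced by $gxh^{-1}$ and each root $v$ by $hv$. Choose $(-1)^{|h||x|}\tilde g\tilde x\tilde h^{-1}$ as the new lift of $gxh^{-1}$. By \eqref{eq:cl}, $\widehat{hv}=(-1)^{|h|}\tilde h\hat v\tilde h^{-1}$. So for a flow from $x$ to $y=xs_v$,
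\[(-1)^{|h||x|}\tilde g\tilde x\tilde h^{-1}\cdot\widehat{hv}=(-1)^{|h||y|}\tilde g\,\tilde x\hat v\,\tilde h^{-1}=S_0(x,v)\cdot(-1)^{|h||y|}\tilde g\tilde y\tilde h^{-1}.\]
The case $v=e$ covers odd chords, and $S_0=1$ for even chords. Every parity changes by $|g|+|h|$.
\end{proof}

\begin{lem}\label{lem:int}
For any bordered sign assignment, the signed count of the internal flows in a nice diagram $\HD$ squares to zero.
\end{lem}

\begin{proof}
Take the genus one diagram whose $\beta$-circle consists of two segments, parallel to $\rho_1$ and $\rho_3$. It is nice and has one generator on each arc. Its only flows are two half-strips, of types $\rho_1$ and $\rho_3$. Glue it to $\HD$. By Lemma~\ref{lem:glue}, all flows that cross $Z$ change $o$ in the same direction. So the closed differential is block triangular, and by Theorem~\ref{thm:d2} its two diagonal blocks square to zero. Each block counts the internal flows of $\HD$, using the restriction of a closed sign assignment to the flows that fix one crossing. This restriction is a sign assignment of power $n$, so by Theorem~\ref{thm:closed} it is gauge equivalent to the given internal signs.
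\end{proof}

\section{Type $A$ sign assignments}\label{sec:A}

\subsection{Existence and equivalence classes}

Given a sign $c_\rho$ for each chord, define
\[S^A_c(x,v)=S_0(x,v),\qquad S^A_c(x,\rho)=c_\rho\,(-1)^{|\rho||x|}\,S_0(x,\rho).\]
We write $c_1$ for $c_{\rho_1}$, and so on.

\begin{prop}\label{prop:A}
The function $S^A_c$ is a bordered sign assignment of type $A$ if and only if
\[c_{12}=c_1c_2,\qquad c_{23}=c_2c_3,\qquad c_{123}=(-1)^{|\rho_1|}c_1c_2c_3.\]
Every type $A$ sign assignment is gauge equivalent to one of these. There are four classes, indexed by $(c_1,c_2,c_3)$ up to overall sign.
\end{prop}

\begin{proof}
The factors $(-1)^{|\rho||x|}$ contribute $(-1)^{|\rho|}$ to a bordered square, so its product is $1$ by \eqref{eq:S0b}. The triangle condition becomes $c_{\rho\rho'}=(-1)^{|\rho||\rho'|}c_\rho c_{\rho'}$. Since $|\rho_1|=|\rho_3|=|\rho_2|+1$, this is the stated condition. The rest is Lemma~\ref{lem:const}.
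\end{proof}

\subsection{The structure $\cfa$}

Let $\HD$ be a nice right diagram and $S$ a type $A$ sign assignment. Let $\cfa(\HD;\Z)$ be the free abelian group on the generators of $\HD$. A generator $\x$ with formal generator $(x,o)$ has grading $|x|$ and satisfies $\x\iota_o=\x$. The map $m_1$ counts internal flows and $m_2(\cdot,\rho)$ counts half-strips of type $\rho$, both with the signs $S$.

\begin{thm}\label{thm:A}
These maps define a type $A$ structure, whose isomorphism type depends only on the class of $S$. Reordering or reorienting the circles gives an isomorphic structure if parities are preserved, and a structure isomorphic to the shift otherwise.
\end{thm}

\begin{proof}
The map $m_1$ is odd and $m_2$ respects the grading. We have $m_1^2=0$ by Lemma~\ref{lem:int}. The map $m_1$ commutes with the action, by Lemma~\ref{lem:ladder}(c) and the square condition. If $\rho\rho'\neq0$, then $(\x\rho)\rho'=\x(\rho\rho')$ by Lemma~\ref{lem:ladder}(a) and the triangle condition. If $\rho\rho'=0$, then either the idempotents do not match, or $\rho$ ends with $\rho_{i+1}$ and $\rho'$ begins with $\rho_i$. In both cases $(\x\rho)\rho'=0$, by Lemma~\ref{lem:ladder}(a,b).

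A gauge transformation $\gamma$ induces the isomorphism $\x\mapsto\gamma(x,o)\x$. So we may take $S=S^A_c$, with any choice of lifts. By Lemma~\ref{lem:relabel}, relabeling the circles then affects only the factor $(-1)^{|\rho||x|}$. If parities are preserved, nothing changes. Otherwise $m_2(\cdot,\rho)$ is multiplied by $(-1)^{|\rho|}$, and $\x\mapsto(-1)^{|x|}\x$ identifies the new maps with $(-m_1,m_2)$.
\end{proof}

\section{Type $D$ sign assignments}\label{sec:D}

\subsection{Existence and equivalence classes}

Given a sign $d_\rho$ for each switching chord, define
\[S^D_d(x,v)=S_0(x,v),\qquad S^D_d(x,\rho)=d_\rho\,(-1)^{|x|}\,S_0(x,\rho).\]

\begin{prop}\label{prop:D}
Each $S^D_d$ is a bordered sign assignment of type $D$, and every type $D$ sign assignment is gauge equivalent to one of these. There are eight classes, indexed by $(d_1,d_2,d_3,d_{123})$ up to overall sign.
\end{prop}

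\begin{proof}
The factors $(-1)^{|x|}$ contribute $-1$ to a bordered square, so (D) follows from \eqref{eq:S0b}. The rest is Lemma~\ref{lem:const}.
\end{proof}

\subsection{The structure $\cfd$}

Let $\HD$ be a nice left diagram and $S$ a type $D$ sign assignment. Let $\cfd(\HD;\Z)$ be the free abelian group on the generators of $\HD$. A generator $\x$ with formal generator $(x,o)$ has grading $|x|+o$ and satisfies $\iota_{3-o}\x=\x$. An internal flow $\phi$ from $\x$ to $\y$ contributes $S(\phi)\,\iota_{3-o}\otimes\y$ to $\delta^1(\x)$. A half-strip $\phi$ of switching type $\rho$ contributes $S(\phi)\,\rho\otimes\y$.

\begin{thm}\label{thm:D}
This defines a type $D$ structure, with the same independence properties as in Theorem~\ref{thm:A}.
\end{thm}

\begin{proof}
A half-strip of switching type $\rho$ changes $|x|+o$ by $|\rho|+1$, so $\delta^1$ is odd. In \eqref{eq:D}, the terms from two internal flows sum to zero by Lemma~\ref{lem:int}. The terms from one internal flow and one half-strip are paired by Lemma~\ref{lem:ladder}(c). The term with the half-strip first carries the extra sign $(-1)^{|\rho|}$, so each pair cancels by (D). The only nonzero products of switching chords are $\rho_1\rho_2$ and $\rho_2\rho_3$, and Lemma~\ref{lem:ladder}(b) excludes both.

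As before, gauge transformations give isomorphisms, and we may take $S=S^D_d$. By Lemma~\ref{lem:relabel}, a relabeling that preserves parities changes nothing. One that reverses parities negates the sign of every half-strip, and $\x\mapsto(-1)^{o(\x)}\x$ undoes this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Combine Propositions~\ref{prop:A} and~\ref{prop:D} with Theorems~\ref{thm:A} and~\ref{thm:D}.
\end{proof}

\section{Pairing}\label{sec:pair}

Consider right generators of power $m$ and left generators of power $n$. Order the curves of a glued diagram as in \cite[Section 7]{KP}: those of the right diagram come first, and the two pairs of arcs close up to $\alpha_m$ and $\alpha_{m+1}$. Let $W_m$ and $W_n$ act on the first $m$ and the last $n$ coordinates of $\R^{m+n}$. Their distinguished basis vectors are $e=e_m$ and $f=e_{m+1}$. Put $t=(e-f)/\sqrt2$, so that $s_t$ exchanges $e$ and $f$.

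The \emph{union} of a right generator $(x,o)$ and a left generator $(y,3-o)$ is then
\[xy\ \text{ if }o=1,\qquad xy\,s_t\ \text{ if }o=2.\]
Let $\Fmn$ be the set of closed formal flows between unions that are of one of three kinds: an internal right flow $\phi$, an internal left flow $\psi$, or two bordered flows $\phi,\psi$ of the same type glued together. Given sign assignments $S^A$ and $S^D$, define $T$ on these three kinds of flows by
\begin{equation}\label{eq:T}
S^A(\phi),\qquad(-1)^{|x|}S^D(\psi),\qquad(-1)^{|x|}S^A(\phi)S^D(\psi),
\end{equation}
where $(x,o)$ is the starting right generator.

\begin{defn}[{\cite[Definition 7.4]{KP}}]
The assignments $S^A$ and $S^D$ are \emph{compatible} if $T$ satisfies (S-1)--(S-3) for all degenerations and squares whose flows lie in $\Fmn$.
\end{defn}

Gauge transformations of $S^A$ and $S^D$ induce one of $T$. They affect neither compatibility nor whether $T$ extends to a closed sign assignment. So it is enough to consider $S^A_c$ and $S^D_d$.

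\begin{prop}\label{prop:pair}
For $S^A_c$ and $S^D_d$, the following are equivalent:
\begin{enumerate}
\item[(i)] they are compatible;
\item[(ii)] $P_1c_1d_1=-P_2c_2d_2=-P_1c_3d_3=P_1c_{123}d_{123}$;
\item[(iii)] $T$ extends to a closed sign assignment of power $m+n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the closed sign assignment \eqref{eq:S0} of power $m+n$, with the unions lifted to
\[\tilde y\tilde x\ \text{ if }o=1,\qquad(-1)^{|x|+|y|}\,\tilde y\tilde x\,t\ \text{ if }o=2,\]
and the other lifts chosen arbitrarily. We compare $T$ with $S$.

Consider an internal flow with root $v$ on one side, and suppose $o=1$. For a right flow, $\tilde y\tilde x\hat v=\tilde y(\tilde x\hat v)$. For a left flow, $\tilde y\tilde x\hat v=(-1)^{|x|}(\tilde y\hat v)\tilde x$. In both cases $S=T$. If $o=2$, the closed root is $s_tv$, and $t\,\widehat{s_tv}=-\hat vt$. This extra sign cancels the change in $(-1)^{|x|+|y|}$ along the flow, so again $S=T$.

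Now glue bordered flows $\phi$ from $x$ to $x'$ and $\psi$ from $y$ to $y'$, of type $\rho=[a_i,a_j]$. The bottom edge of the rectangle is traversed rightward through $a_i$, and the top edge leftward through $a_j$. So its root is
\[r_\rho=p_i-p_j,\qquad\text{where }(p_1,p_2,p_3,p_4)=(P_1e,\ P_2f,\ -P_1e,\ -P_2f).\]
The types $\rho_1,\rho_3,\rho_{123}$ go from $o=1$ to $o=2$, and have $r_\rho=\eta_i(e-(-1)^{|\rho|}f)$. The type $\rho_2$ goes from $o=2$ to $o=1$, and the same formula gives $s_tr_\rho$. Since $fe(e-f)=e+f$, we obtain
\[\hat r_\rho=\eta_i\,(fe)^{|\rho|}\,t\quad(\rho\neq\rho_2),\qquad t\,\hat r_\rho=-\eta_2\,(fe)^{|\rho|}\quad(\rho=\rho_2).\]
Moreover, $|x'|+|y'|=|x|+|y|$, and
\[\tilde y\tilde x\,(fe)^{|\rho|}=(-1)^{|\rho||x|}\,(\tilde yf^{|\rho|})(\tilde xe^{|\rho|})=(-1)^{|\rho||x|}S_0(\phi)S_0(\psi)\,\tilde y'\tilde x'.\]
Thus $S$ takes the value $(-1)^{|\rho||x|+|x|+|y|}S_0(\phi)S_0(\psi)$ times $\eta_i$, or times $-\eta_2$ if $\rho=\rho_2$. By \eqref{eq:T}, $T$ takes the same value with $c_\rho d_\rho$ as the last factor. So on flows of type $\rho$ the ratio $T/S$ is a constant $\omega_\rho$, and $\omega_1,\omega_2,\omega_3,\omega_{123}$ are the four expressions in (ii).

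If (ii) holds, then $T$ differs from $S$ on $\Fmn$ by a gauge transformation that depends only on $o$. Extending this transformation arbitrarily to $W_{m+n}$ gives (iii). Clearly (iii) implies (i).

Finally, assume (i). The roots are
\[r_1=p_1-p_2,\qquad r_3=p_2-p_1,\qquad r_2=r_{123}=p_1+p_2 .\]
A flow of type $\rho_{123}$ followed by one of type $\rho_2$ is an $\alpha$-degeneration, so $\omega_2=\omega_{123}$. Every bigon that starts at a union lies in $\Fmn$ and preserves $o$. Hence, starting from $o=1$, the squares
\begin{equation}\label{eq:extra}
(r_1,f)\sim(f,r_{123}),\qquad(r_3,e)\sim(e,r_{123})
\end{equation}
lie in $\Fmn$. Since $T=S$ on bigons, they give $\omega_1=\omega_{123}=\omega_3$. This is (ii).
\end{proof}

\begin{rmk}
Each square in \eqref{eq:extra} has one bigon on each side of $Z$. Such squares are not among the cases listed in the proof of \cite[Theorem 7.6]{KP}. They are the reason that the compatible class is unique.
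\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Given $c$, condition (ii) determines $d$ up to overall sign, which by Proposition~\ref{prop:D} means exactly one class.

The generators of the box tensor product and of $\cft(\HD_1\cup\HD_2;\Z)$ are both the pairs of generators that occupy different arcs. Their gradings agree, since both equal $|x|+|y|+o-1$. By Lemma~\ref{lem:glue}, the differential \eqref{eq:box} counts exactly the flows of $\HD_1\cup\HD_2$, and it does so with the signs \eqref{eq:T}. By Proposition~\ref{prop:pair}, these are the values of a closed sign assignment. So $\partial^\boxtimes$ is the differential of $\cft(\HD_1\cup\HD_2;\Z)$.
\end{proof}

\section{An example}\label{sec:ex}

Take the genus one right diagram whose $\beta$-circle consists of segments parallel to $\rho_1$ and $\rho_2$ and a third segment that cuts off a bigon along the first arc. Read as a left diagram, it is $\HD_\infty$ of \cite[Section 8]{KP}. It has three generators $\mathbf p,\mathbf q,\mathbf r$. Its flows are a bigon $\mathbf p\to\mathbf r$, half-strips $\mathbf p\to\mathbf q$ and $\mathbf q\to\mathbf r$, and the stack of these two half-strips.

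In type $A$ we have $m_1=\lambda\,m_2(\cdot,\rho_{12})\neq0$, where $\lambda=\pm c_{12}(-1)^{|\mathbf p|}$ and the sign $\pm$ depends only on $P$. Reversing the $\beta$-circle changes $\lambda$. No isomorphism commuting with $m_1$ and $m_2$ can do this, even one that ignores the grading. So the sign in the shift in Theorem~\ref{thm:A} cannot be dropped.

In type $D$, canceling the bigon leaves a single generator with $\delta^1(\mathbf q)=\pm d_2d_3\,\rho_{23}\otimes\mathbf q$. The two signs give inequivalent structures, since the only even homomorphism between them is zero. Negating both $d_2$ and $d_{123}$ exchanges these structures, but preserves the pair $(d_1d_3,\,d_2d_{123})$ used to index classes in \cite[Proposition 6.3]{KP}. So that pair does not determine $\cfd(\HD;\Z)$.

\end{document}
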